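\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amscd}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\tors}{{\rm tors}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

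\title[On sections of smooth projective families]{On sections of smooth projective families over the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the complex numbers, symplectic topology shows that a smooth projective morphism to the projective line has a section, and that its integral cohomology splits. We show that the section theorem is false in every positive characteristic, already for threefolds. The index of such a morphism can be any power of the characteristic, even when its fibers have trivial Albanese variety.

For fibrations in abelian varieties, we determine what remains of the two theorems. There is always a purely inseparable multisection, and the Chow motive splits once the characteristic is inverted. At the characteristic, it splits only for products.
\end{abstract}

\maketitle

\section{Introduction}
A morphism to a curve may fail to have a section for a local reason, such as a multiple fiber, or because of the topology of the curve. Neither reason is present for a smooth projective morphism $f: X \to \P^1$, and over $\C$ such a morphism always has a section. This follows from the invertibility of the Seidel element in quantum cohomology, proved by Seidel \cite{Seidel} under a positivity hypothesis and by McDuff \cite{McDuff} in general (see also \cite{LMP}, and \cite{Pieloch} for morphisms with a singular fiber). By a refinement of this method, Abouzaid, McLean and Smith \cite{AMS} proved that the restriction $H^*(X,\Z) \to H^*(X_t,\Z)$ to a fiber is split surjective, and that the same holds for complex cobordism.

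These statements belong to algebraic geometry, while their proofs use a Hamiltonian fibration inverse to $f$, which need not be algebraic. The existence of sections was raised as a problem of algebraic geometry by Starr \cite{Starr}. The purpose of this paper is to decide it in characteristic $p>0$. When the fibers are separably rationally connected, a section exists by the theorem of de Jong and Starr \cite{dJS}, which extends \cite{GHS}.

We call a smooth projective morphism $f: X \to \P^1$ with connected fibers a \emph{family}. Its \emph{index} is the greatest common divisor of the degrees over $\P^1$ of the integral curves in $X$. A family with a section has index $1$. In \S \ref{sec:examples} and \S \ref{sec:curves}, we prove:

\begin{theorem}\label{thm:intro1}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $d \geq 0$. $(1)$ If $d \geq 2$, there is a family over $\P^1_k$ of relative dimension $d$ and of index $p$. In particular, it has no section. $(2)$ If $d \leq 1$, every family over $\P^1_k$ of relative dimension $d$ has a section.
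\end{theorem}

The example with $d=2$ is a torsor under the pencil of supersingular abelian surfaces of Moret-Bailly \cite{MB}. One may thus hope that a multisection of degree $p$ always exists, or that the Albanese variety of the generic fiber carries the only obstruction. Neither is true:

\begin{theorem}\label{thm:intro2}
For every $r \geq 1$, there is a family over $\P^1_k$ of index $p^r$ whose fibers have first Betti number zero.
\end{theorem}

Both results come from one construction, given in \S \ref{sec:construction}. It attaches a family of index $p^r$ to any smooth projective variety with a free action of a certain infinitesimal group scheme of Witt vectors.

For fibrations in abelian varieties, we can say exactly how much of the two complex theorems survives. We write $h(X)$ for the contravariant Chow motive of $X$. In \S \ref{sec:abelian}, we obtain:

\begin{theorem}\label{thm:intro3}
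Let $f: X \to \P^1_k$ be a family that is a torsor under an abelian scheme $\sA$, and let $t \in \P^1(k)$. Then, $f$ has a purely inseparable multisection, and $h(X) \to h(X_t)$ is split surjective with $\Z[1/p]$-coefficients. Furthermore, the following are equivalent:
\begin{enumerate}
\item $X \simeq X_t \times \P^1$ over $\P^1$.
\item $h(X) \to h(X_t)$ is split surjective with $\F_p$-coefficients.
\item $H^1_{\dR}(X) \to H^1_{\dR}(X_t)$ is surjective.
\item $\sA$ is constant.
\item Every family that is a torsor under $\sA$ has a section.
\end{enumerate}
\end{theorem}

The idea of dividing a constant variety by a moving infinitesimal subgroup is taken from \cite{MB}; see also \cite{RS}. That torsors can vary continuously in characteristic $p$ goes back to Artin \cite{Artin} and Artin--Milne \cite{AM}. The unipotent part of the group of torsors under an abelian scheme over a curve is studied in \cite{Suzuki} and \cite{LLSTT}, and we claim no novelty for its nonvanishing, of which we give a direct proof in our situation. Those results concern abelian varieties, whereas the fibers in Theorem \ref{thm:intro2} have no nonconstant map to one.

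We do not decide whether the splitting theorem holds for $\ell$-adic cohomology, $\ell \neq p$, for arbitrary families. See Question \ref{q:ell}.

\medskip

\noindent \textbf{Conventions:} The field $k$ is algebraically closed of characteristic $p>0$. We write $S = \P^1_k$, with homogeneous coordinates $x,y$ and function field $K$. For a $k$-scheme $Y$, we let $Y_S = Y \times S$, and we call such an $S$-scheme constant. All group schemes are commutative, and their cohomology is taken in the fppf topology. A finite flat group scheme is infinitesimal if its fibers are connected.

\section{Recollection of flat cohomology on the projective line}\label{sec:recollection}

\subsection{Group schemes of order $p$}
For a line bundle $L$ on $S$, let $\V(L)$ be the vector group whose sections are those of $L$. Let $\alpha_L$ be the kernel of the faithfully flat homomorphism $\V(L) \to \V(L^p)$, $s \mapsto s^p$.

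\begin{lemma}\label{lem:basic}$\;$
\begin{enumerate}
\item If $N$ is an infinitesimal group scheme over $S$, then $H^0(S,N)=0$.
\item If $\deg L = e \geq 0$, then $H^2(S,\alpha_L)=0$, and $H^1(S,\alpha_L)$ is a $k$-vector space of dimension $(p-1)e$.
\item If $G$ is a finite group scheme over $k$, then $H^1(S,G_S)=0$.
\item If $B$ is an abelian variety over $k$, then $H^1(S,B_S)$ is torsion-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This holds because $S$ is reduced.

(2) The bundles $L$ and $L^p$ have no higher cohomology. So, $H^2(S,\alpha_L)=0$, and $H^1(S,\alpha_L)$ is the quotient of $H^0(S,L^p)$ by the subspace of $p$-th powers. Its dimension is $(pe+1)-(e+1)$.

(3) We may assume $G$ is simple, so that it is \'etale, $\alpha_p$, or $\mu_p$. The first case holds because $S$ is simply connected, and the second by (2). The third follows from the Kummer sequence, since $k^{\times}$ is divisible and $\Pic(S)$ is torsion-free.

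(4) The $n$-torsion subgroup is a quotient of $H^1(S,B[n]_S)$, which vanishes by (3).
\end{proof}

Recall from \cite[VII$_A$, \S 7]{SGA3} (see also \cite{TO}) that $N \mapsto \Lie(N)$ is an equivalence from infinitesimal group schemes of order $p$ over $S$ to line bundles $L$ equipped with a $p$-operation $L^p \to L$. The zero operation corresponds to $\alpha_L$.

\begin{lemma}\label{lem:orderp}
Let $G$ be $\alpha_p$ or $\mu_p$, and let $Q$ be an infinitesimal group scheme over $S$. Let $v: G_S \to Q$ be a homomorphism that is an isomorphism over $K$. Then, either $v$ is an isomorphism, or $G=\alpha_p$ and $Q \simeq \alpha_L$ with $\deg L>0$.
\end{lemma}

\begin{proof}
Let $L=\Lie(Q)$. Since $\Lie(v): \sO_S \to L$ is nonzero, we have $\deg L \geq 0$, and $v$ is an isomorphism if $\deg L=0$. If $\deg L>0$, then every map $L^p \to L$ vanishes. Hence, $Q \simeq \alpha_L$, and its generic fiber is $\alpha_p$.
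\end{proof}

\begin{lemma}\label{lem:canonical}
Let $g: T' \to T$ be a morphism of smooth $S$-schemes. If $g$ is a torsor under $\alpha_L$, then $\omega_{T'/S} \simeq g^*\omega_{T/S} \otimes L^{p-1}$. If $g$ is a torsor under $\mu_p$, then $\omega_{T'/S} \simeq g^*\omega_{T/S}$.
\end{lemma}

\begin{proof}
In the first case, let $E \to T$ be the induced $\V(L)$-torsor. Then, $\omega_{E/T}$ is the pull-back of $L^{-1}$, and $T'$ is the zero scheme in $E$ of a section of the pull-back of $L^p$. The assertion is the adjunction formula. The second case is the same, with $\G_m$ in place of both $\V(L)$ and $\V(L^p)$.
\end{proof}

\subsection{Traces}\label{sec:trace}
Let $\pi: C \to S$ be finite and flat of degree $n$, and let $M$ be a smooth group scheme over $S$. By \cite[XVII, \S 6.3]{SGA4}, there is a homomorphism $\pi_* M_C \to M$, natural in $M$, whose composition with $M \to \pi_* M_C$ is multiplication by $n$. The fppf and \'etale cohomologies of smooth group schemes agree, and $\pi_*$ is exact on \'etale sheaves. So, we obtain $\Tr: H^i(C,M) \to H^i(S,M)$ with $\Tr \circ \pi^* = n$.

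Now, let $N$ be the kernel of a faithfully flat homomorphism $M \to M'$ of smooth group schemes. The cohomology of $N$ is the \'etale hypercohomology of the complex $[M \to M']$. We thus also obtain $\Tr: H^i(C,N) \to H^i(S,N)$ with $\Tr \circ \pi^* = n$, and it is natural for morphisms of such complexes.

\section{Families without sections}\label{sec:nosection}

In this section, we fix $r \geq 1$ and let $q=p^r$.

\subsection{Twisted Witt vectors}
Let $W$ be the group scheme over $k$ of Witt vectors of length $r$, and let $\Phi: W \to W$ be the homomorphism that raises each coordinate to the $q$-th power. The group $\G_m$ acts on $W$ through Teichm\"uller representatives:
\[ [c]\cdot(a_0,a_1,\ldots,a_{r-1}) = (ca_0,\,c^pa_1,\,\ldots,\,c^{p^{r-1}}a_{r-1}). \]
For a line bundle $L$ on $S$, let $W(L)$ be the twist of $W_S$ by $L$ for this action. It is a smooth group scheme, whose sections are the tuples $(a_0,\ldots,a_{r-1})$ with $a_i$ a section of $L^{p^i}$. A section $s$ of $L$ gives a section $[s]=(s,0,\ldots,0)$ of $W(L)$. It also gives a homomorphism $W_S \to W(L)$, $a \mapsto [s]a$, which is an isomorphism where $s$ does not vanish. Since $\Phi([c]a)=[c^q]\Phi(a)$, we have a finite faithfully flat homomorphism $\Phi: W(L) \to W(L^q)$.

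\begin{definition}\label{def:groups}
Let $G := \ker(\Phi: W \to W)^2$, an infinitesimal group scheme over $k$, and let $N := \ker(\Phi: W(\sO(1)) \to W(\sO(q)))$. Let $u: G_S \to N$ be the homomorphism induced by the commutative square
\begin{equation}\label{eq:square}
\begin{CD}
W_S^2 @>{\Phi}>> W_S^2 \\
@V{([x],[y])}VV @VV{([x^q],[y^q])}V \\
W(\sO(1)) @>{\Phi}>> W(\sO(q)),
\end{CD}
\end{equation}
and let $H:=\ker(u)$. Let $\xi \in H^1(S,N)$ be the image under the connecting homomorphism of the section $[x^{q-1}y]$ of $W(\sO(q))$.
\end{definition}

Where $x \neq 0$, the map $u$ restricts to an isomorphism on the first factor of $G_S$. Where $y \neq 0$, it does so on the second. Hence, $H$ is finite and flat over $S$, and $N=G_S/H$.

\begin{lemma}\label{lem:xi}
The class $\xi$ has order $q$. Its pull-back along $\varphi: S \to S$, $(x:y) \mapsto (x^q:y^q)$, is zero.
\end{lemma}

\begin{proof}
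Let $s=x^{q-1}y$. Since $q$ kills $W$, we have $q\xi=0$. The section $p^{r-1}[s]$ is $(0,\ldots,0,s^{p^{r-1}})$. Its last coordinate vanishes to order $p^{r-1}$ at $y=0$, so it is not a $q$-th power. Thus, $p^{r-1}[s]$ is not the image under $\Phi$ of a global section, i.e. $p^{r-1}\xi \neq 0$.

For the second assertion, $\varphi^*s$ is the $q$-th power of the section $x^{q-1}y$ of $\varphi^*\sO(1)=\sO(q)$.
\end{proof}

\subsection{The construction}\label{sec:construction}
Let $Y$ be a smooth projective connected $k$-scheme with a free action of $G$. By \cite[V, Th\'eor\`eme 4.1]{SGA3}, the quotients $Z:=Y/G$ and $Y':=Y_S/H$ exist, and the quotient maps are torsors. The scheme $Z$ is projective. Let $\eta \in H^1(Z_S,G)$ be the class of $Y_S \to Z_S$. Then, $Y' \to Z_S$ is an $N$-torsor with class $u_*\eta$.

\begin{definition}\label{def:X}
Let $g: X \to Z_S$ be the $N$-torsor with class $u_*\eta - pr_S^*\xi$, and let $f:=pr_S \circ g: X \to S$.
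\end{definition}

\begin{theorem}\label{thm:main}
The morphism $f: X \to S$ is a family of index $q$. Its closed fibers have the same dimension and the same $\ell$-adic Betti numbers as $Y$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We first show that $f$ is a family. The scheme $Y'$ is flat over $Z_S$, hence over $S$. Each closed fiber $Y/H_t$ admits a faithfully flat morphism from $Y$, so it is regular. Thus, $Y'$ is smooth over $S$. After the finite faithfully flat base change to the $N$-torsor over $S$ with class $\xi$, the schemes $X$ and $Y'$ become isomorphic. By descent, $f$ is smooth.

Since $N$ and $G$ are infinitesimal, both $g$ and $Y \to Z$ are finite universal homeomorphisms. Hence, $f$ is projective with connected fibers, and the assertion on dimensions and Betti numbers holds.

\noindent \textbf{Step 2.} Let $\nu: C \to X$ be the normalization of an integral curve of degree $n>0$ over $S$. Then, $\pi := f \circ \nu$ is finite and flat of degree $n$. A torsor becomes trivial over itself, so $f^*\xi = u_* g^*\eta$ in $H^1(X,N)$. Let $\eta_C := \nu^*g^*\eta \in H^1(C,G)$. We have
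\[ n\xi = \Tr(\pi^*\xi) = \Tr(u_*\eta_C) =^{\dagger} u_*\Tr(\eta_C) =^{\ddagger} 0, \]
where $\dagger$ holds by the naturality in \S \ref{sec:trace} applied to \eqref{eq:square}, and $\ddagger$ holds because $H^1(S,G_S)=0$ by Lemma \ref{lem:basic}(3). By Lemma \ref{lem:xi}, $q$ divides $n$.

\noindent \textbf{Step 3.} By Lemma \ref{lem:xi} again, the pull-backs of $X$ and $Y'$ along $\varphi$ are isomorphic. Any $k$-point of $Y$ gives a section of $Y' \to S$. So, there is a morphism $\sigma: S \to X$ with $f \circ \sigma=\varphi$. The degree of its image over $S$ divides $\deg \varphi = q$. Together with Step 2, this shows that the index is $q$.
\end{proof}

\subsection{Examples}\label{sec:examples}
It remains to choose $Y$. The following is Theorem \ref{thm:intro1}(1):

\begin{corollary}\label{cor:threefold}
For every $d \geq 2$, there is a family of relative dimension $d$ and of index $p$.
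\end{corollary}

\begin{proof}
Take $r=1$, so that $G=\alpha_p^2$. Let $E$ be a supersingular elliptic curve over $k$. Its Frobenius kernel is $\alpha_p$. So, $G$ acts freely on $Y = E \times E \times \P^{d-2}$ by translations on the first two factors. Apply Theorem \ref{thm:main}.
\end{proof}

To remove the first Betti number, we divide by a wild automorphism that fixes $G$ but fixes no abelian subvariety of positive dimension. We use two classical facts. Every finite group scheme over $k$ embeds into an abelian variety (see \cite[Th\'eor\`eme 3.1.1]{BBM}). Every finite group acts freely on some smooth complete intersection surface over $k$ (see \cite[\S 20]{Serre}). We deduce Theorem \ref{thm:intro2}:

\begin{corollary}\label{cor:b1}
For every $r \geq 1$, there is a family of index $p^r$ whose fibers have first Betti number zero.
\end{corollary}

\begin{proof}
Embed $G$ into an abelian variety $A_0$, and let $A \simeq A_0^{q-1}$ be the kernel of the sum $A_0^q \to A_0$. The group $\Gamma=\Z/q$ acts on $A$ by cyclic permutations. Since $q$ kills $G$, the diagonal embeds $G$ into $A$, and $\Gamma$ fixes this subgroup. So, the translation action of $G$ on $A$ commutes with $\Gamma$.

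Let $V$ be a smooth complete intersection surface with a free action of $\Gamma$, and let $G$ act trivially on $V$. As $\Gamma$ acts freely on $V$ and $G$ acts freely on $A$, the action of $G \times \Gamma$ on $A \times V$ is free. Hence, $Y:=(A \times V)/\Gamma$ is smooth, projective and connected, and $G$ acts freely on it.

For $\ell \neq p$, we have $H^1(V,\Q_\ell)=0$, so that $H^1(Y,\Q_\ell) = H^1(A,\Q_\ell)^{\Gamma}$. This group vanishes because $\sum_{\gamma \in \Gamma}\gamma$ is the zero endomorphism of $A$. Now, apply Theorem \ref{thm:main}.
\end{proof}

\section{Fibrations in abelian varieties}\label{sec:abelian}

Let $\sA$ be an abelian scheme over $S$ of relative dimension $d$. Let $\lambda_{\sA}$ be the line bundle on $S$ whose pull-back is $\omega_{\sA/S}$.

\subsection{Abelian schemes over the projective line}
We start with a well-known description:

\begin{lemma}\label{lem:structure}
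There are an abelian variety $A$ over $k$, an infinitesimal subgroup $G \subset A$, and a finite flat subgroup $H \subset G_S$, such that $\sA \simeq A_S/H$.
\end{lemma}

\begin{proof}
Let $\tau: A_K \to \sA_K$ be the $K/k$-trace. Its kernel is infinitesimal, and $\sA(K)/\tau(A(k))$ is finitely generated by the Lang--N\'eron theorem (see \cite[\S 6--7]{Conrad}). For $\ell \neq p$, the finite \'etale group schemes $\sA[\ell^n]$ are constant. So, $\sA(K)$ contains $(\Q_\ell/\Z_\ell)^{2d}$. This subgroup is divisible, hence it lies in $\tau(A(k))$. Thus, $\tau$ is an isogeny.

By the N\'eron property, $\tau$ extends to an isogeny $A_S \to \sA$. Its kernel $H$ is finite and flat. For some iterated Frobenius kernel $G \subset A$, we have $H_K \subset G_K$, and then $H \subset G_S$ by flatness.
\end{proof}

For the rest of the paper, $A$, $G$ and $H$ are as in Lemma \ref{lem:structure}. Let $N:=G_S/H$ and $B:=A/G$. We have an exact sequence
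\begin{equation}\label{eq:ses}
0 \to N \to \sA \to B_S \to 0.
\end{equation}

\begin{proposition}\label{prop:torsors}
The map $H^1(S,N) \to H^1(S,\sA)_{\tors}$ is an isomorphism. An $\sA$-torsor $X$ is a family if and only if its class is torsion. In this case, there is an $S$-morphism $g: X \to B_S$ that is an $N$-torsor.
\end{proposition}

\begin{proof}
Every morphism $S \to B$ is constant and lifts to a point of $A$, so $H^0(S,\sA) \to H^0(S,B_S)$ is surjective. By \eqref{eq:ses}, $H^1(S,N)$ is then the kernel of $H^1(S,\sA) \to H^1(S,B_S)$. It is a torsion group, while $H^1(S,B_S)$ is torsion-free by Lemma \ref{lem:basic}(4). This proves the first assertion.

If $X$ is a family, it contains a curve of some degree $n>0$ over $S$, and $n[X]=0$ by \S \ref{sec:trace}. Conversely, suppose $[X]$ is torsion. Then, the $B_S$-torsor $X/N$ is trivial, so $X$ is an $N$-torsor over $B_S$. In particular, it is a scheme finite over $B_S$. It is smooth over $S$ with connected fibers by descent.
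\end{proof}

\begin{proposition}\label{prop:nonconstant}
If $\sA$ is not constant, then $H^1(S,N)$ is infinite and $\deg \lambda_{\sA}>0$.
\end{proposition}

\begin{proof}
Choose a composition series $0=G_0 \subset \cdots \subset G_m=G$ in which the factors $\alpha_p$ precede the factors $\mu_p$. Let $N_i \subset N$ be the schematic closure of the image of $(G_i)_K$. It is a finite flat subgroup, and $(G_i)_S$ maps to $N_i$. Let $Q_i:=N_i/N_{i-1}$. The induced map $v_i: (G_i/G_{i-1})_S \to Q_i$ is surjective over $K$. By Lemma \ref{lem:orderp}, there are three cases: (a) $Q_i=0$, (b) $v_i$ is an isomorphism, or (c) $G_i/G_{i-1} \simeq \alpha_p$ and $Q_i \simeq \alpha_{L_i}$ with $\deg L_i>0$.

\noindent \textbf{Step 1.} We claim that (c) occurs. Suppose not. We show by induction that $(G_i)_S \to N_i$ is faithfully flat, with kernel $(H_i)_S$ for a subgroup $H_i \subset G_i$. In case (a), $N_i=N_{i-1}$ is constant and finite. Since $H^0(S,\sO_S)=k$, the homomorphism $(G_i)_S \to N_i$ is defined over $k$, and it is already surjective on $(G_{i-1})_S$. In case (b), the snake lemma gives the assertion with $H_i=H_{i-1}$. For $i=m$, we find that $\sA \simeq (A/H_m)_S$ is constant, a contradiction.

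\noindent \textbf{Step 2.} Let $i$ be the first index of type (c). By the choice of the series, each $Q_j$ with $j<i$ is $0$ or $\alpha_{\sO_S}$. So, $H^2(S,N_{i-1})=0$ by Lemma \ref{lem:basic}(2). Hence, $H^1(S,N_i)$ surjects onto $H^1(S,\alpha_{L_i})$, which is infinite by the same lemma. On the other hand, $H^1(S,N_i)$ injects into $H^1(S,N)$, since $H^0(S,N/N_i)=0$ by Lemma \ref{lem:basic}(1).

\noindent \textbf{Step 3.} Apply Lemma \ref{lem:canonical} to the $Q_i$-torsors $\sA/N_{i-1} \to \sA/N_i$. Since $\sA/N_m=B_S$, we obtain $\deg \lambda_{\sA} = (p-1)\sum_i \deg L_i$, where the sum runs over the indices of type (c). This is positive by Step 1.
\end{proof}

\subsection{Families of curves}\label{sec:curves}
We check that the dimension in Corollary \ref{cor:threefold} is the least possible, which is Theorem \ref{thm:intro1}(2). The ingredients are classical.

\begin{proposition}\label{prop:curves}
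A family $f: X \to S$ of relative dimension at most $1$ has a section.
\end{proposition}

\begin{proof}
In relative dimension $0$, the map $f$ is an isomorphism. If the fibers are curves of genus $0$, we use Tsen's theorem.

If they have genus $1$, then $X$ is a torsor under $\sA=\Pic^0_{X/S}$, and $A$ is an elliptic curve. Every infinitesimal subgroup of $A_K$ is an iterated Frobenius kernel. So, $H$ is defined over $k$ and $\sA$ is constant. The torsor $X$ is trivial by Proposition \ref{prop:torsors} and Lemma \ref{lem:basic}(4).

Suppose the genus is at least $2$. By \cite{Szpiro}, a smooth family of such curves over $\P^1$ is isotrivial in every characteristic. The scheme of isomorphisms between $X$ and the constant family is then finite \'etale over $S$, so it has a section. Hence, $X$ is a product.
\end{proof}

\subsection{Cohomology and motives}\label{sec:motives}

\begin{proof}[Proof of Theorem \ref{thm:intro3}]
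Let $g: X \to B_S$ be as in Proposition \ref{prop:torsors}. It is a finite flat universal homeomorphism, of degree $p^a$ for some $a$. The reduced inverse image of $\{0\} \times S$ is a purely inseparable multisection.

As correspondences, we have $g_* \circ g^* = p^a$. We also have $g^* \circ g_* = p^a$, because the cycle of $X \times_{B_S} X$ is $p^a$ times the diagonal. So, $g^*: h(B \times S) \to h(X)$ is an isomorphism with $\Z[1/p]$-coefficients, and similarly so is $h(B) \to h(X_t)$. These identify $h(X) \to h(X_t)$ with the split surjection $h(B \times S) \to h(B)$.

We now prove the equivalences. That (1) implies (2) is clear. That (2) implies (3) holds because correspondences with $\F_p$-coefficients act on de Rham cohomology over $k$.

Suppose (3). Since $X_t$ is an abelian variety, $H^1_{\dR}(X_t) \to H^1(X_t,\sO)$ is surjective and $H^d(X_t,\sO)=\bigwedge^d H^1(X_t,\sO)$. So, $H^d(X,\sO) \to H^d(X_t,\sO)$ is nonzero. It factors through $H^0(S,R^df_*\sO_X)$. Here,
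\[ R^df_*\sO_X \simeq^{\dagger} (f_*\omega_{X/S})^{-1} \simeq^{\ddagger} \lambda_{\sA}^{-1}, \]
where $\dagger$ holds by relative duality, and $\ddagger$ holds because translations act trivially on invariant forms. Thus, $\deg \lambda_{\sA} \leq 0$, and (4) follows from Proposition \ref{prop:nonconstant}.

If (4) holds, then every family that is an $\sA$-torsor is trivial, by Proposition \ref{prop:torsors} and Lemma \ref{lem:basic}(4). This gives (1) and (5). If (4) fails, then Propositions \ref{prop:torsors} and \ref{prop:nonconstant} give infinitely many nontrivial $\sA$-torsors that are families. None of them has a section, so (5) fails.
\end{proof}

All the obstructions found above are $p$-primary. Indeed, each family of Definition \ref{def:X} is universally homeomorphic to a product. This leaves the following, which we are unable to answer:

\begin{question}\label{q:ell}
Let $f: X \to S$ be a family. Does $f$ have a purely inseparable multisection? Is $H^*(X,\Z_\ell) \to H^*(X_t,\Z_\ell)$ split surjective for every prime $\ell \neq p$?
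\end{question}

\begin{thebibliography}{99}

\bibitem{AMS}
{M. Abouzaid, M. McLean and I. Smith}, Complex cobordism, Hamiltonian loops and global Kuranishi charts, preprint, arXiv:2110.14320, 2021.

\bibitem{Artin}
{M. Artin}, Supersingular $K3$ surfaces, {\em Ann. Sci. \'Ecole Norm. Sup.} (4) 7 (1974), 543--567.

\bibitem{SGA4}
{M. Artin, A. Grothendieck and J.-L. Verdier}, Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 3, {\em Lecture Notes in Math.} 305 (Springer, Berlin, 1973).

\bibitem{AM}
{M. Artin and J. S. Milne}, Duality in the flat cohomology of curves, {\em Invent. Math.} 35 (1976), 111--129.

\bibitem{BBM}
{P. Berthelot, L. Breen and W. Messing}, Th\'eorie de Dieudonn\'e cristalline II, {\em Lecture Notes in Math.} 930 (Springer, Berlin, 1982).

\bibitem{Conrad}
{B. Conrad}, Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem, {\em Enseign. Math.} (2) 52 (2006), 37--108.

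\bibitem{SGA3}
{M. Demazure and A. Grothendieck}, Sch\'emas en groupes (SGA 3), Tome 1, {\em Lecture Notes in Math.} 151 (Springer, Berlin, 1970).

\bibitem{GHS}
{T. Graber, J. Harris and J. Starr}, Families of rationally connected varieties, {\em J. Amer. Math. Soc.} 16 (2003), 57--67.

\bibitem{dJS}
{A. J. de Jong and J. Starr}, Every rationally connected variety over the function field of a curve has a rational point, {\em Amer. J. Math.} 125 (2003), 567--580.

\bibitem{LLSTT}
{K.-F. Lai, I. Longhi, T. Suzuki, K.-S. Tan and F. Trihan}, On the $\mu$-invariants of abelian varieties over function fields of positive characteristic, {\em Algebra Number Theory} 15 (2021), 863--907.

\bibitem{LMP}
{F. Lalonde, D. McDuff and L. Polterovich}, Topological rigidity of Hamiltonian loops and quantum homology, {\em Invent. Math.} 135 (1999), 369--385.

\bibitem{McDuff}
{D. McDuff}, Quantum homology of fibrations over $S^2$, {\em Internat. J. Math.} 11 (2000), 665--721.

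\bibitem{MB}
{L. Moret-Bailly}, Familles de courbes et de vari\'et\'es ab\'eliennes sur $\P^1$, I, II, {\em Ast\'erisque} 86 (1981), 109--140.

\bibitem{Pieloch}
{A. Pieloch}, Sections and unirulings of families over $\P^1$, {\em Geom. Funct. Anal.} 34 (2024).

\bibitem{RS}
{D. R\"ossler and S. Schr\"oer}, Moret-Bailly families and non-liftable schemes, {\em Algebr. Geom.} 9 (2022), 93--121.

\bibitem{Seidel}
{P. Seidel}, $\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings, {\em Geom. Funct. Anal.} 7 (1997), 1046--1095.

\bibitem{Serre}
{J.-P. Serre}, Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$, in {\em Symposium internacional de topolog\'ia algebraica} (Mexico City, 1958), 24--53.

\bibitem{Starr}
{J. Starr}, Does every smooth, projective morphism to $\C P^1$ admit a section?, question on MathOverflow.

\bibitem{Suzuki}
{T. Suzuki}, Duality for cohomology of curves with coefficients in abelian varieties, {\em Nagoya Math. J.} 240 (2020), 42--149.

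\bibitem{Szpiro}
{L. Szpiro}, Propri\'et\'es num\'eriques du faisceau dualisant relatif, {\em Ast\'erisque} 86 (1981), 44--78.

\bibitem{TO}
{J. Tate and F. Oort}, Group schemes of prime order, {\em Ann. Sci. \'Ecole Norm. Sup.} (4) 3 (1970), 1--21.

\end{thebibliography}
\end{document}
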